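\documentclass[11pt,letterpaper,abstracton,final]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}

\def\T{\mathcal{T}}
\def\F{\mathcal{F}}
\def\K{\mathcal{K}}
\def\A{\mathcal{A}}
\let\notto\nrightarrow

\title{First-order digraph functors are compositions~of~Pultr~functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A construction $\Phi$ on finite digraphs is called a functor here if $\Phi(G)$
maps homomorphically to $\Phi(H)$ whenever $G$ maps homomorphically to~$H$.
We prove that, up to homomorphic equivalence, every functor definable in
first-order logic has an existential positive definition, and is a composition
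of four Pultr functors. The first statement holds for all finite relational
structures; it extends Rossman's homomorphism preservation theorem from sentences
to constructions. Definability is essential: there are continuum many
functors with both adjoints, so compositions of Pultr functors do not yield
all adjoint pairs. This answers a question of Foniok and Tardif.
We conclude by showing that every first-order reduction between finite promise
constraint satisfaction problems can be replaced by a member of one explicit
sequence of positive reductions.
\end{abstract}

\section{Introduction}

Many constructions of graph theory respect the existence of homomorphisms.
Following Foniok and Tardif~\cite{FT}, we call such constructions \emph{functors}.
Nothing is asked about the way in which a homomorphism between the outputs depends
on a homomorphism between the inputs. The basic examples come from the work of
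Pultr~\cite{Pultr}: a \emph{left Pultr functor} replaces vertices and arcs by fixed
gadgets, and its right adjoint, a \emph{central Pultr functor}, records the
occurrences of these gadgets. In constraint satisfaction they are known as gadget
reductions and pp-powers.

Foniok and Tardif set the goal of describing all adjoint pairs of digraph functors.
They constructed right adjoints for many central Pultr functors, and asked whether
every adjoint pair arises by composing Pultr functors. Their constructions were
extended to relational structures by Dalmau, Krokhin and Opr\v{s}al~\cite{DKO}, and
adjoint functors have become a source of reductions between promise
problems~\cite{KOWZ}. These results produce functors from templates. We are concerned
with the opposite direction: given a functor, must there be templates behind it?

In general the answer is no, even for functors with adjoints on both sides
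(Proposition~\ref{prop:wild}). However, the functors met in practice are mostly given
by a description in first-order logic, and for these the answer is yes. Our main
result, Theorem~\ref{thm:main}, shows that a first-order functor can be defined by
finitely many rules of the form ``wherever this pattern occurs, put this edge''.
No adjoint is assumed. In Theorem~\ref{thm:four} we deduce that every first-order
digraph functor is a composition of four Pultr functors.

The closest earlier results are two preservation theorems. Rossman~\cite{Ros08}
proved that a first-order sentence preserved under homomorphisms of finite structures
is equivalent to an existential positive one; see also~\cite{Ros25}. This is the case
of a functor with two values. Feder and Vardi~\cite{FV03} showed how to remove
negated input relations and inequalities from Datalog programs and from SNP sentences
with the appropriate closure under homomorphisms. This corresponds to constructions
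without quantifiers. Rossman's theorem cannot simply be applied to the formulas that
define a functor, because these formulas need not be preserved under homomorphisms.
Our proof takes from him the idea of enlarging a structure by layers of freely
attached pieces. The other ingredient is a Ramsey theorem of Hubi\v{c}ka and
Ne\v{s}et\v{r}il~\cite{HN}, which we use in the manner of the canonical functions of
Bodirsky and Pinsker~\cite{BP}.

Theorem~\ref{thm:main} also applies to constructions that are not functors.
First-order reductions are a standard tool in constraint satisfaction~\cite{ABD,LT},
whereas the algebraic theory~\cite{BBKO} and the theory of local consistency
reductions~\cite{DO} treat only reductions that are functors. In
Section~\ref{sec:red} we show that the former add no power to local consistency
reductions, and we characterise when a first-order reduction exists.

\section{Pultr templates and first-order constructions}\label{sec:def}

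All \emph{structures} are finite and nonempty, and have finitely many relations, each
of positive arity. The elements of a structure $G$ are its \emph{vertices} and form the
set~$V(G)$; the tuples in its relations are its \emph{edges}. A \emph{digraph} has one
binary relation, whose edges are called arcs; loops are allowed. The directed path with
$n$ arcs is~$\vec P_n$. We use $G+H$ for the disjoint union and $G\times H$ for the
categorical product. A structure is \emph{connected} if it is not a disjoint union of
two structures.

We write $G\to H$ when there is a homomorphism of $G$ to~$H$, and $G\sim H$ when
$G\to H\to G$. A construction $\Phi$ is a \emph{functor} if $G\to H$ implies
$\Phi(G)\to\Phi(H)$. Two constructions $\Phi,\Psi$ are \emph{equivalent} if
$\Phi(G)\sim\Psi(G)$ for all~$G$. If $\Lambda(G)\to H\Leftrightarrow G\to\Gamma(H)$ for
all $G,H$, then $\Lambda$ is a \emph{left adjoint} of~$\Gamma$ and $\Gamma$ is a
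\emph{right adjoint} of~$\Lambda$. In that case both are functors, and each determines
the other up to equivalence.

\begin{defi}
A \emph{Pultr template} $\T=(P,Q,\epsilon_1,\epsilon_2)$ consists of two structures of
the same signature and two homomorphisms $\epsilon_1,\epsilon_2\colon P\to Q$.
For a digraph~$G$, the structure $\Lambda_\T(G)$ is made of a copy $P_u$ of $P$ for each
vertex~$u$ and a copy of $Q$ for each arc $(u,v)$; the latter is glued to $P_u$
along~$\epsilon_1$ and to $P_v$ along~$\epsilon_2$. For a structure~$H$, the digraph
$\Gamma_\T(H)$ has the homomorphisms $P\to H$ as vertices, and an arc
$(h\circ\epsilon_1,h\circ\epsilon_2)$ for each $h\colon Q\to H$. We call $\Lambda_\T$ a
\emph{left} and $\Gamma_\T$ a \emph{central Pultr functor}.
\end{defi}

We only use $\Gamma_\T(H)$ when $P\to H$, so that it is nonempty. Unless another signature
is mentioned, $P$ and $Q$ are digraphs.

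\begin{theorem}[Pultr \cite{Pultr}; see also \cite{DKO}]\label{thm:pultr}
$\Lambda_\T(G)\to H$ if and only if $G\to\Gamma_\T(H)$.
\end{theorem}

In the next two definitions the input and output signatures are arbitrary.

\begin{defi}
A \emph{first-order construction} $\Phi$ is given by a finite nonempty set $I$ of
\emph{tags}, a \emph{dimension} $d\ge1$, and a first-order formula
$\varphi_{R,i_1,\dots,i_r}$ in the input signature, with $rd$ free variables, for each
$r$-ary output symbol~$R$ and all $i_1,\dots,i_r\in I$. The structure $\Phi(G)$ has vertex
set $I\times V(G)^d$, and $\bigl((i_1,\bar a_1),\dots,(i_r,\bar a_r)\bigr)$ is an
$R$-edge if and only if $\varphi_{R,i_1,\dots,i_r}(\bar a_1,\dots,\bar a_r)$ holds in~$G$.
\end{defi}

Formulas may use equality, but there is no built-in order. The usual notion of an
interpretation also allows one to discard tuples by a formula and to factor by a definable
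congruence. For nonempty outputs this makes no difference up to equivalence: discarded
tuples can be kept as isolated vertices, and congruent tuples as twins.

\begin{defi}
A \emph{positive construction} $\Psi$ is given by a finite nonempty set $I$ of tags, a
dimension $m\ge1$, and finitely many \emph{rules}
\[
(R;\ i_1,\dots,i_r;\ Q,\ \bar q_1,\dots,\bar q_r),
\]
where $R$ is an $r$-ary output symbol, $i_j\in I$, $Q$ is a structure in the input
signature, and $\bar q_j\in V(Q)^m$. The structure $\Psi(G)$ has vertex set
$I\times V(G)^m$. Each rule and each homomorphism $h\colon Q\to G$ contribute the $R$-edge
$\bigl((i_1,h(\bar q_1)),\dots,(i_r,h(\bar q_r))\bigr)$.
\end{defi}

These are the first-order constructions whose formulas are existential positive. They are
functors, since a homomorphism $f\colon G\to H$ induces the homomorphism
$(i,\bar a)\mapsto(i,f(\bar a))$. Apart from isolated vertices, a central Pultr functor is
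a positive construction with one tag and one rule.

Before turning to the main theorem we give two examples. The first shows that some
definability hypothesis is needed, and the second introduces the method of proof.

\section{Example: Adjoint functors without a template}\label{sec:wild}

In an oriented path, heights increase by one along every arc. For $j\ge0$, let $L_j$ be
the oriented path with $2j+3$ arcs whose vertices have heights
\[
0,\ 1,2,\ 1,2,\ \dots,\ 1,2,\ 3 .
\]
Folding gives $L_{j+1}\to L_j$. A homomorphism $L_i\to L_j$ preserves heights, so it is
surjective. Hence $L_i\to L_j$ if and only if $i\ge j$.

We recall a standard fact. A digraph maps to $\vec P_2$ exactly when it has no oriented walk
of net length~$3$, and a shortest such walk is an image of some~$L_j$. So for
$G\notto\vec P_2$ we may define $j(G)$ as the least $j$ with $L_j\to G$. Note that then
$\vec P_2\to G$.

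\begin{defi}
Let $s$ be a strictly increasing sequence $s(1),s(2),\dots$ of positive integers. Let $A_0$
be a single loop and let $A_j=L_{s(j)}$ for $j\ge1$. Put $\Gamma_s(G)=G$ if
$G\to\vec P_2$, and $\Gamma_s(G)=A_{j(G)}$ otherwise.
\end{defi}

\begin{prop}\label{prop:wild}
Every $\Gamma_s$ has both a left and a right adjoint, and different sequences give
inequivalent functors.
\end{prop}

\begin{proof}
Observe that $A_{j+1}\to A_j$ for all~$j$. We first define a left adjoint~$\Lambda$. If
$G\to\vec P_2$, then $G\to\Gamma_s(H)$ if and only if $G\to H$, so we put $\Lambda(G)=G$.
Otherwise $G\to A_0$, and $G\notto A_j$ once $s(j)>j(G)$. Let $m$ be the largest index with
$G\to A_m$. Then $G\to\Gamma_s(H)$ if and only if $H\notto\vec P_2$ and $j(H)\le m$, that is,
$L_m\to H$. We put $\Lambda(G)=L_m$.

Next we define a right adjoint~$\Omega$. If $H\to\vec P_2$, or if $H$ has a loop, then
$\Gamma_s(G)\to H$ if and only if $G\to H$, so we put $\Omega(H)=H$. Otherwise there is a
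least index $m$ with $A_m\to H$, and $m\ge1$. Then $\Gamma_s(G)\to H$ if and only if
$L_{m-1}\notto G$. By~\cite{NT}, every oriented tree $T$ has a dual, that is, a digraph $K$
such that $T\notto G\Leftrightarrow G\to K$ for all~$G$. We let $\Omega(H)$ be a dual
of~$L_{m-1}$.

Finally, $\Gamma_s(L_j)=L_{s(j)}$ for $j\ge1$, so $s$ can be recovered from any functor
equivalent to~$\Gamma_s$.
\end{proof}

Up to equivalence, only countably many functors can be obtained from Pultr functors by
composing and passing to adjoints. Thus all but countably many of the $\Gamma_s$ cannot be
so obtained, and the question of Foniok and Tardif has a negative answer. For a concrete
case take $s(j)=2^j$. Every digraph equivalent to $\Gamma_s(L_j)$ has more than $2^j$
vertices, whereas a composition of left and central Pultr functors has outputs of
polynomial size.

\section{Example: Removing inequalities}\label{sec:ineq}

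Let $\delta(G)$ have vertex set $V(G)^2$ and an arc from $(x,y)$ to $(y,z)$ whenever $(x,y)$
and $(y,z)$ are arcs of~$G$. This is the arc graph with some isolated vertices added. Let
$\delta'(G)$ be defined in the same way, with the further condition that $x,y,z$ be
distinct. The construction $\delta'$ is first-order, but it is not a functor.

\begin{prop}
$\delta(G)\to H$ if and only if $\delta'(U)\to H$ for every digraph $U$ with $U\to G$.
\end{prop}

\begin{proof}
If $U\to G$, then $\delta'(U)\to\delta(U)\to\delta(G)$. For the converse, let $C$ be the
digraph on $\{1,\dots,N\}$ with all possible arcs, and take
$h\colon\delta'(C\times G)\to H$. Colour each pair $i<j$ by the map
\[
V(G)^2\to V(H),\qquad (x,y)\mapsto h\bigl((i,x),(j,y)\bigr).
\]
The number of colours does not depend on~$N$. For large~$N$, Ramsey's theorem gives $i<j<k$
whose three pairs have the same colour~$f$. If $(x,y)$ and $(y,z)$ are arcs of~$G$, then
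$(i,x),(j,y),(k,z)$ are distinct and form a directed path in $C\times G$. Hence $f$ is a
homomorphism of $\delta(G)$ to~$H$.
\end{proof}

It is not always correct just to erase the negative conditions. Consider the digraph on
$V(G)^2$ with an arc from $(x,y)$ to $(y,x)$ whenever $x\ne y$. It is always $2$-colourable,
but erasing the inequality creates loops. The appropriate positive construction has two
tags, which stand for ``$x<y$'' and ``$x>y$'', and its arcs exchange the tags. In general,
the tags will record whatever a Ramsey argument is unable to forget.

\section{Positive templates for first-order constructions}\label{sec:main}

We now come to the main result.

\begin{theorem}\label{thm:main}
For every first-order construction $\Phi$ there is a positive construction $\Psi$ such that
the following hold for every structure~$G$.
\begin{itemize}
\item[(a)] There is a structure $\tilde G\sim G$ with $\Phi(\tilde G)\to\Psi(G)$.
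\item[(b)] If $H$ is a structure such that $\Phi(U)\to H$ for all $U$ with $U\to G$, then
$\Psi(G)\to H$.
\end{itemize}
In particular, if $\Phi$ is a functor, then it is equivalent to~$\Psi$.
\end{theorem}

The last sentence follows from the rest: (a) gives $\Phi(G)\to\Phi(\tilde G)\to\Psi(G)$,
and (b) applies with $H=\Phi(G)$. Rossman's theorem is the case where $\Phi(G)$ has all
possible arcs if a given sentence holds in~$G$, and no arcs otherwise.

We use one external result. In its statement, embeddings and copies are induced.

\begin{theorem}[Hubi\v{c}ka, Ne\v{s}et\v{r}il \cite{HN}; see also \cite{BMM}]\label{thm:HN}
Let $\F$ be a finite set of connected structures of signature~$\sigma$. There are a finite
signature $\sigma^*\supseteq\sigma$ and a class $\K$ of $\sigma^*$-structures, each linearly
ordered by a distinguished new relation, with the following properties.
\begin{itemize}
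\item[(i)] The $\sigma$-reducts of the members of $\K$ are exactly the structures that admit
no homomorphism from a member of~$\F$.
\item[(ii)] $\K$ is closed under isomorphisms and induced substructures, and any two of its
members embed in a third.
\item[(iii)] For all $A,B\in\K$ and $c\ge1$ there is $C\in\K$ such that, however the copies
of $A$ in $C$ are coloured with $c$ colours, all copies of $A$ inside some copy of $B$ have
the same colour.
\end{itemize}
\end{theorem}

The \emph{atomic type} of a tuple is the set of atomic formulas that it satisfies. Since
ordered structures are rigid, the $m$-tuples of a given atomic type correspond bijectively
to the copies of one structure. Applying (iii) once for each atomic type, we obtain:
\begin{itemize}
\item[(iv)] For all $B\in\K$ and $m,c\ge1$ there is $C\in\K$ such that, for every colouring
of $V(C)^m$ with $c$ colours, there is a copy of $B$ in which the colour of an $m$-tuple
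depends only on its atomic type.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first enlarge the input so that the formulas of $\Phi$ can only detect the presence or
absence of small patterns. Then we eliminate the tests for absence.

\paragraph{Patterns and types.}

A \emph{rooted structure} $(A,\bar a)$ is a structure with a tuple of vertices, which may be
empty and may have repeated entries. Homomorphisms of rooted structures send the one tuple
to the other. Let $s\ge1$. An \emph{$s$-pattern} is a rooted structure with at most $s$
vertices that are not roots. For tuples of equal length, write
$(A,\bar a)\preceq_s(B,\bar b)$ if every $s$-pattern that maps to $(A,\bar a)$ also maps to
$(B,\bar b)$. Equivalently:
\begin{equation}\label{eq:ext}
\parbox{0.85\textwidth}{for every set $Z$ of at most $s$ vertices of~$A$, the assignment
$\bar a\mapsto\bar b$ extends to a homomorphism from the substructure induced by $Z$ and
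the entries of~$\bar a$ to~$B$.}
\end{equation}
Write $\approx_s$ if $\preceq_s$ holds in both directions. By~\eqref{eq:ext}, the relation
$\approx_s$ passes to corresponding subtuples, and it implies that $\bar a\mapsto\bar b$ is an
isomorphism between the substructures induced by the two tuples.

The classes of $\approx_s$ are called \emph{$s$-types}. For each length of the tuple there
are finitely many $s$-patterns up to isomorphism, hence finitely many $s$-types. Let $p$ be
the $s$-type of $(A,\bar a)$. Take one copy of each $s$-pattern that maps to $(A,\bar a)$,
and identify corresponding roots. The result $(Q_p,\bar q_p)$ depends only on~$p$, and
\begin{equation}\label{eq:Qp}
(Q_p,\bar q_p)\to(B,\bar b)\quad\Leftrightarrow\quad(A,\bar a)\preceq_s(B,\bar b).
\end{equation}

\paragraph{One layer of pieces.}

Let $s,\ell\ge1$. Choose $t\ge s$ so that $Q_p$ has at most $t$ vertices for every $s$-type
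$p$ of tuples of length at most~$2\ell$. A \emph{piece} is a rooted structure with at most
$t$ vertices and no repeated root; we fix one piece in each isomorphism class.

For a structure~$A$, define $\Delta(A)$ as follows. For every piece $(Q,\bar q)$, every tuple
$\bar a$ of distinct vertices of $A$ with $(Q,\bar q)\to(A,\bar a)$, and every
$c\in\{0,\dots,\ell\}$, attach to $A$ a new copy of~$Q$, identifying $\bar q$ with~$\bar a$.
Then $A$ is an induced substructure of~$\Delta(A)$. Each new vertex belongs to exactly one
attached copy, which contains all the edges through that vertex. Each attached copy can be
\emph{folded} into $A$ by a homomorphism fixing its roots, so $\Delta(A)\sim A$.

We name each vertex of $\Delta(A)$ by a formal expression $\nu(\bar a)$, where $\nu$ comes
from a finite set of symbols independent of~$A$, and $\bar a$ is a tuple of vertices of~$A$.
The copy of a non-root $v\in V(Q)$ in the copy above is named $\nu(\bar a)$ with
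$\nu=(Q,\bar q,c,v)$, and an old vertex $a$ is named $\mathrm{id}(a)$. The \emph{support} of
a tuple $\bar x=(\nu_1(\bar a_1),\dots,\nu_j(\bar a_j))$ is the concatenation
$\bar a=\bar a_1\dots\bar a_j$. If $\bar b=\bar b_1\dots\bar b_j$ is a tuple in another
structure, split in the same way, we put
$\bar x[\bar b]=(\nu_1(\bar b_1),\dots,\nu_j(\bar b_j))$. When
$(A,\bar a)\approx_t(B,\bar b)$, these expressions do name vertices of~$\Delta(B)$, because
pieces are $t$-patterns.

\begin{claim}\label{cl:layer}
Let $\bar x$ be a tuple of at most $\ell$ vertices of $\Delta(A)$ with support~$\bar a$. Let
$(A,\bar a)\approx_t(B,\bar b)$ and $\bar y=\bar x[\bar b]$. Then for every tuple $\bar x'$
of at most $\ell$ vertices of $\Delta(A)$ there is a tuple $\bar y'$ such that
$(\Delta(A),\bar x\bar x')\approx_s(\Delta(B),\bar y\bar y')$.
\end{claim}

\begin{proof}
Let $X$ and $Y$ be the sets of entries of $\bar a$ and~$\bar b$. At most $\ell$ attached
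copies have a new vertex in~$\bar x$, and their roots lie in~$X$. Let $K$ be the union of $X$
and the vertex sets of these copies. Define $K'$ from $Y$ and $\bar y$ in the same way. The
bijection $\bar a\mapsto\bar b$ extends to an isomorphism $f$ between the substructures
induced by $K$ and~$K'$, and $f(\bar x)=\bar y$.

Let $p$ be the $s$-type of $(\Delta(A),\bar x\bar x')$, and let $W$ be the set of vertices in
the image of a homomorphism $(Q_p,\bar q_p)\to(\Delta(A),\bar x\bar x')$. Thus $|W|\le t$.
Put $N=W\setminus K$. No edge of $\Delta(A)$ meets both $N$ and $K\setminus X$.

Suppose that $N\ne\emptyset$. Let $Q$ be the substructure induced by $N\cup(W\cap X)$, and let
$\bar e$ list $W\cap X$ without repetitions. Then $(Q,\bar e)$ is a piece. By folding,
$(Q,\bar e)\to(A,\bar e)$, and therefore $(Q,\bar e)\to(B,f(\bar e))$. So $\Delta(B)$ has
$\ell+1$ copies of $Q$ attached at~$f(\bar e)$. Choose one whose set $N'$ of new vertices is
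disjoint from~$K'$. If $N=\emptyset$, put $N'=\emptyset$ and ignore $Q$ in what follows.

Let $g\colon K\cup N\to K'\cup N'$ be the bijection that agrees with $f$ on $K$ and sends each
vertex of $N$ to its copy. Put $\bar y'=g(\bar x')$. An edge inside $W$ lies inside $K$ or
inside~$Q$, so $g$ preserves it. Hence $(Q_p,\bar q_p)\to(\Delta(B),\bar y\bar y')$, and
\eqref{eq:Qp} gives $(\Delta(A),\bar x\bar x')\preceq_s(\Delta(B),\bar y\bar y')$.

For the other direction we verify~\eqref{eq:ext}. Let $Z$ be a set of at most $s$ vertices
of~$\Delta(B)$. Let $\pi$ be an endomorphism of $\Delta(B)$ that fixes $V(B)\cup K'\cup N'$
pointwise and folds all other attached copies into~$B$. Put $Z_0=\pi(Z)\cap V(B)$. As
$|Z_0|\le t$, the assignment $\bar b\mapsto\bar a$ extends to a homomorphism $h$ from the
substructure induced by $Y\cup Z_0$ to~$A$. The domains of $h$ and $g^{-1}$ intersect in~$Y$,
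where the two maps agree. Every edge inside $K'\cup N'\cup Z_0$ lies inside $Y\cup Z_0$,
inside~$K'$, or in the chosen copy of~$Q$. So $h\cup g^{-1}$ preserves all these edges.
Composing it with $\pi$ gives the required extension of
$\bar y\bar y'\mapsto\bar x\bar x'$ to~$Z$.
\end{proof}

\paragraph{Removing the quantifiers.}

We add one layer for each level of quantification. The terms ``support'' and
``$\bar u[\bar b]$'' keep their meaning whenever vertices are named by expressions.

\begin{claim}\label{cl:qe}
For all $n,k\ge0$ there are an integer $s\ge1$, a finite set of symbols of fixed arities,
and a construction $E$ with the following properties. For every~$A$ we have $E(A)\sim A$,
and the vertices of $E(A)$ are some of the expressions $\nu(\bar a)$, where $\nu$ is a symbol
and $\bar a$ is a tuple in~$A$. If $\bar u$ is a tuple of at most $k$ vertices of $E(A)$ with
support~$\bar a$, and $(A,\bar a)\approx_s(B,\bar b)$, then $\bar u[\bar b]$ is a tuple of
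vertices of~$E(B)$, and $(E(A),\bar u)$ and $(E(B),\bar u[\bar b])$ satisfy the same
formulas of quantifier rank at most~$n$.
\end{claim}

\begin{proof}
We use induction on~$n$, for all $k$ at once. For $n=0$, take $s=1$ and $E(A)=A$, with the
single symbol~$\mathrm{id}$.

Let $n\ge1$, and let $s'$ and $E'$ be given by the claim for $n-1$ and $k+1$. Let $\ell\ge1$
bound the length of the support of any $k+1$ vertices in the outputs of~$E'$. Take $t$ and
$\Delta$ as above for $s'$ and~$\ell$, and put
\[
E(A)=E'(\Delta(A)),\qquad s=t .
\]
A vertex of $E(A)$ is an expression $\nu(\mu_1(\bar a_1),\dots,\mu_j(\bar a_j))$. We regard it
as the symbol $(\nu,\mu_1,\dots,\mu_j)$ applied to $\bar a_1\dots\bar a_j$.

Let $\bar u,\bar a,\bar b$ be as in the claim. Let $\bar x$ be the support of $\bar u$
in~$\Delta(A)$, and put $\bar y=\bar x[\bar b]$. Claim~\ref{cl:layer} with $\bar x'$ empty gives
$(\Delta(A),\bar x)\approx_{s'}(\Delta(B),\bar y)$. By induction,
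$\bar v=\bar u[\bar y]=\bar u[\bar b]$ is a tuple of vertices of~$E(B)$, and it satisfies the
same atomic formulas as~$\bar u$.

Now suppose that $\varphi$ has quantifier rank at most $n-1$ and that $\varphi(\bar u,w)$ holds
in~$E(A)$. Write $w=\nu(\bar x')$ with $\bar x'$ in~$\Delta(A)$, and let $\bar y'$ be given by
Claim~\ref{cl:layer}. By induction, $\nu(\bar y')$ is a vertex of $E(B)$ and
$\varphi(\bar v,\nu(\bar y'))$ holds there. The same argument applies with $A$ and $B$
exchanged. Thus $\bar u$ and $\bar v$ agree on $\exists w\,\varphi$. Every formula of rank at
most $n$ is a Boolean combination of such formulas and atomic ones.
\end{proof}

Let $\Phi$ have dimension~$d$, let $n$ bound the quantifier ranks of its formulas, and let
$r_0\ge1$ bound the arities of its output symbols. From now on, $s$ and $E$ are those of
Claim~\ref{cl:qe} for $n$ and $k=r_0d$.

A vertex of $\Phi(E(A))$ has the form $(i,\nu_1(\bar a_1),\dots,\nu_d(\bar a_d))$. Let $\A$ be
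the finite set of all lists $\alpha=(i,\nu_1,\dots,\nu_d)$, and let $m\ge1$ bound the length of
$\bar a_1\dots\bar a_d$. A pair $(\alpha,\bar a)\in\A\times V(A)^m$ determines such an expression,
by using an initial segment of $\bar a$ as the arguments. Let $\Theta(A)$ be the structure on
$\A\times V(A)^m$ in which a tuple of pairs is an $R$-edge if the corresponding expressions are
vertices of $\Phi(E(A))$ and form an $R$-edge there. It differs from $\Phi(E(A))$ only by
twins and isolated vertices, so
\begin{equation}\label{eq:theta}
\Theta(A)\sim\Phi(E(A)).
\end{equation}
By Claim~\ref{cl:qe},
\begin{equation}\label{eq:dep}
\parbox{0.85\textwidth}{whether $\bigl((\alpha_1,\bar a_1),\dots,(\alpha_r,\bar a_r)\bigr)$ is
an $R$-edge of $\Theta(A)$ depends only on $R$, on $\alpha_1,\dots,\alpha_r$, and on the
$s$-type of $(A,\bar a_1\dots\bar a_r)$.}
\end{equation}

\paragraph{Labelling the tuples.}

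We shall embed structures in large Ramsey structures, and this must not change $s$-types.
The \emph{profile} of $A$ is the set of connected structures with at most $s$ vertices, up
to isomorphism, that map to~$A$. There are finitely many profiles. Call an $s$-pattern
\emph{anchored} if each of its components contains a root and its tuple of roots has length
at most~$r_0m$. For each anchored pattern $(Q,\bar q)$, up to isomorphism, add to the input
signature a symbol $N_{Q,\bar q}$ whose arity is the length of~$\bar q$. Expand each structure
$A$ to a structure $A^+$ by letting $N_{Q,\bar q}$ consist of all $\bar a$ with
$(Q,\bar q)\notto(A,\bar a)$.

For a profile~$\theta$, let $\F_\theta$ consist of
\begin{itemize}
\item the connected structures in the input signature that have at most $s$ vertices and are
not in~$\theta$, and
\item for each anchored pattern $(Q,\bar q)$, the structure $Q$ with $\bar q$ added as an
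$N_{Q,\bar q}$-edge.
\end{itemize}
This is a finite set of connected structures. Let $\K_\theta$ be the class given for it by
Theorem~\ref{thm:HN}. If $A$ has profile~$\theta$, then no member of $\F_\theta$ maps to~$A^+$.
So we can fix, for each~$A$, an expansion $A^*\in\K_\theta$ of~$A^+$. The \emph{label}
$\lambda_A(\bar a)$ of a tuple $\bar a\in V(A)^m$ is the pair formed by $\theta$ and the atomic
type of $\bar a$ in~$A^*$. There are finitely many labels.

\begin{claim}\label{cl:emb}
Let $A$ have profile~$\theta$, and let $e$ be an embedding of $A^*$ in a member
of~$\K_\theta$ whose reduct to the input signature is~$C$. Then
$(A,\bar a)\approx_s(C,e(\bar a))$ for every nonempty tuple $\bar a$ of length at most~$r_0m$.
\end{claim}

\begin{proof}
One direction holds because $e$ is a homomorphism. Consider an $s$-pattern that maps to
$(C,e(\bar a))$. By Theorem~\ref{thm:HN}(i), its components without roots belong
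to~$\theta$, so they map to~$A$. The remaining components form an anchored pattern
$(Q,\bar q)$. If it did not map to $(A,\bar a)$, then $\bar a$, and hence $e(\bar a)$, would be
an $N_{Q,\bar q}$-edge. This would again contradict~(i).
\end{proof}

\paragraph{The rules of $\Psi$.}

The dimension of $\Psi$ is~$m$, and its tags are the pairs $(\alpha,\lambda)$, where
$\alpha\in\A$ and $\lambda$ is a label. Suppose that $F$ is any structure and that
$\bigl((\alpha_1,\bar f_1),\dots,(\alpha_r,\bar f_r)\bigr)$ is an $R$-edge of~$\Theta(F)$. Let
$\lambda_j=\lambda_F(\bar f_j)$, and let $p$ be the $s$-type of $(F,\bar f_1\dots\bar f_r)$.
Split $\bar q_p$ into $m$-tuples $\bar q_1,\dots,\bar q_r$. Then $\Psi$ has the rule
\begin{equation}\label{eq:rule}
\bigl(R;\ (\alpha_1,\lambda_1),\dots,(\alpha_r,\lambda_r);\ Q_p,\ \bar q_1,\dots,\bar q_r\bigr),
\end{equation}
and we call $(F,\bar f_1,\dots,\bar f_r)$ a \emph{witness} for it. Although $F$ is arbitrary, only
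finitely many rules arise. We fix one witness for each of them.

\paragraph{The homomorphisms.}

Let $G$ be a structure. Every edge of $\Theta(G)$ gives rise to a rule~\eqref{eq:rule}, and
by~\eqref{eq:Qp} that rule applies to the tuples of this edge. Hence
$(\alpha,\bar g)\mapsto\bigl((\alpha,\lambda_G(\bar g)),\bar g\bigr)$ is a homomorphism of
$\Theta(G)$ to~$\Psi(G)$. By~\eqref{eq:theta}, part~(a) holds with $\tilde G=E(G)$.

Now let $H$ be as in~(b). If $U\to G$, then $E(U)\to G$, and so $\Theta(U)\to H$
by~\eqref{eq:theta}. All the labels in one rule have the same profile. Therefore it suffices
to fix a profile $\theta$ and to map to $H$ the part of $\Psi(G)$ whose labels have
profile~$\theta$.

By Theorem~\ref{thm:HN}(ii), some $B\in\K_\theta$ contains a copy of $F^*$ for every fixed
witness $F$ of profile~$\theta$. Apply (iv) to $B$ and~$m$, the colours being the maps
$\A\times V(G)^m\to V(H)$. Let $C$ be the reduct of the resulting member of $\K_\theta$ to the
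input signature. Since $C\times G\to G$, there is a homomorphism
$h\colon\Theta(C\times G)\to H$. For tuples $\bar c$ in $C$ and $\bar g$ in $G$ of equal length,
let $\bar c*\bar g$ be the tuple in $C\times G$ with these two projections. Colour
$\bar c\in V(C)^m$ by the map
\[
(\alpha,\bar g)\mapsto h(\alpha,\bar c*\bar g),
\]
and take a copy of $B$ as in~(iv). For a label $\lambda$ of profile~$\theta$, define
\[
h'\bigl((\alpha,\lambda),\bar g\bigr)=h(\alpha,\bar c*\bar g),
\]
where $\bar c$ is any $m$-tuple in this copy whose atomic type is the one recorded
in~$\lambda$. The value does not depend on the choice of~$\bar c$. If there is no such tuple,
then $\lambda$ occurs in no rule, and we choose the value arbitrarily.

Consider an edge of $\Psi(G)$ produced by a rule~\eqref{eq:rule} of profile~$\theta$ and a
homomorphism $(Q_p,\bar q_p)\to(G,\bar g)$, where $\bar g=\bar g_1\dots\bar g_r$. Embed the fixed
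witness of this rule in our copy of~$B$, and let $\bar c=\bar c_1\dots\bar c_r$ be the image of
$\bar f_1\dots\bar f_r$. Then $\bar c_j$ has the atomic type recorded in~$\lambda_j$, and by
Claim~\ref{cl:emb} the $s$-type of $(C,\bar c)$ is~$p$. By~\eqref{eq:Qp},
$(C,\bar c)\preceq_s(G,\bar g)$. A pattern maps to a product exactly when it maps to both
factors, so $(C\times G,\bar c*\bar g)$ also has $s$-type~$p$. By~\eqref{eq:dep},
\[
\bigl((\alpha_1,\bar c_1*\bar g_1),\dots,(\alpha_r,\bar c_r*\bar g_r)\bigr)
\]
is an $R$-edge of $\Theta(C\times G)$. Its image under $h$ is an $R$-edge of~$H$, and this is
the image of our edge under~$h'$. So $h'$ is a homomorphism, which proves~(b).
\end{proof}

\section{Four Pultr functors suffice}\label{sec:four}

We return to digraphs. The templates in the following theorem consist of digraphs, as
in~\cite{FT}.

\begin{theorem}\label{thm:four}
Every first-order digraph functor is equivalent to a composition
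$\Gamma_2\circ\Lambda_2\circ\Gamma_1\circ\Lambda_1$, where $\Lambda_1,\Lambda_2$ are left Pultr
functors and $\Gamma_1,\Gamma_2$ are central Pultr functors.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main} we may assume that the functor is a positive construction~$\Psi$.
The outer two factors will merge all the rules into one. This works only on a connected
input, which the inner two factors will provide.

\paragraph{Encoding binary relations by paths.}

We use a version of the classical replacement of edges by oriented paths; see~\cite{HellN}.
Suppose that a signature consists of binary symbols $R_1,\dots,R_p$, and put $n=2p+3$. For
$1\le a\le2p$, let $Z_a$ be the path made of $a+1$ forward arcs, one backward arc, and $n-a$
forward arcs. Its first vertex has height~$0$, its last vertex has height~$n$, and the other
heights lie strictly in between. The digraph $\iota(A)$ is obtained from a structure $A$ by
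replacing each $R_b$-edge $(u,v)$ with a copy of $Z_{2b-1}$ starting at $u$ and a copy of
$Z_{2b}$ starting at~$v$, whose last vertices are identified. The heights define a homomorphism
$\iota(A)\to\vec P_n$. We have
\begin{equation}\label{eq:iota}
\iota(A)\to\iota(B)\quad\Leftrightarrow\quad A\to B .
\end{equation}
Indeed, a homomorphism $A\to B$ induces one between the encodings. Conversely, a homomorphism
$\iota(A)\to\iota(B)$ preserves heights on every component that has an arc. So it maps each copy
of $Z_a$ onto a copy of some $Z_{a'}$, first vertex to first vertex. The two paths have equally
many arcs, hence $a=a'$. Thus $R_b$-edges go to $R_b$-edges, and the isolated vertices of $A$
can be sent anywhere.

If $\T$ is a Pultr template in this signature, applying $\iota$ gives a digraph
template~$\iota\T$. The digraph $\Lambda_{\iota\T}(G)$ is $\iota(\Lambda_\T(G))$ with the
replacement paths of some edges repeated. With \eqref{eq:iota} and Theorem~\ref{thm:pultr}, this
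gives
\begin{equation}\label{eq:transfer}
\Lambda_{\iota\T}(G)\sim\iota(\Lambda_\T(G))\qquad\text{and}\qquad
\Gamma_{\iota\T}(\iota(A))\sim\Gamma_\T(A).
\end{equation}

\paragraph{Merging the rules.}

\begin{claim}\label{cl:merge}
For every positive digraph construction $\Psi'$ there are a left Pultr functor $\Lambda_2$ and a
central Pultr functor $\Gamma_2$ such that $\Gamma_2(\Lambda_2(X))$ is homomorphically equivalent
to the disjoint union of the digraphs $\Psi'(C)$, over the components $C$ of~$X$.
\end{claim}

\begin{proof}
Let $\Psi'$ have tag set~$I$, dimension~$m$, and rules indexed by a set~$J$, where rule $j$ has
tags $i_j,i_j'$ and data $Q_j,\bar q_j,\bar q_j'$. For a connected digraph~$C$, let $A(C)$ be the
structure on the disjoint union of $V(C)$, $\{*\}$, $I$ and~$J$ with the binary relations
\begin{align*}
R&=\{\text{arcs of }C\}\cup\{(*,*)\}, & S&=\{(j,i_j):j\in J\},\\
M&=\{(x,x),(*,x):x\in V(C)\}, & S'&=\{(j,i_j'):j\in J\},\\
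T_j&=\bigl(\{j\}\times V(C)\bigr)\cup\bigl((J\setminus\{j\})\times\{*\}\bigr)\quad(j\in J),
 & T&=I\times V(C).
\end{align*}
For any digraph~$X$, let $A(X)$ be the disjoint union of the structures $A(C)$ over its components.
Then $A=\Lambda_\T$ for $\T=(A(\vec P_0),A(\vec P_1),\epsilon_1,\epsilon_2)$, where $\epsilon_1$
and $\epsilon_2$ send the vertex of $\vec P_0$ to the tail and the head of~$\vec P_1$, and fix
all other vertices.

We define a second template $\T'=(P,Q,\epsilon_1',\epsilon_2')$. The structure $P$ has vertices
$\eta,x_1,\dots,x_m$ and the $T$-edges $(\eta,x_a)$. To form~$Q$, take two copies of~$P$, on
vertices $\eta,\bar x$ and $\eta',\bar x'$, with inclusions $\epsilon_1',\epsilon_2'$. Add a
vertex~$\zeta$ and a copy of every~$Q_j$, whose arcs become $R$-edges. Then add the $S$-edge
$(\zeta,\eta)$, the $S'$-edge $(\zeta,\eta')$, and, for every $j\in J$,
\begin{itemize}
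\item a $T_j$-edge from $\zeta$ to each vertex of~$Q_j$;
\item for $1\le a\le m$, an $M$-edge from the $a$-th entry of $\bar q_j$ to~$x_a$, and one from the
$a$-th entry of $\bar q_j'$ to~$x_a'$.
\end{itemize}
The homomorphisms $P\to A(C)$ correspond to the elements of $I\times V(C)^m$. A homomorphism
$Q\to A(C)$ sends $\zeta$ to some $j\in J$. It then sends $\eta,\eta'$ to $i_j,i_j'$, restricts to
a homomorphism $h\colon Q_j\to C$, and sends every other $Q_{j'}$ to~$*$. The $M$-edges say precisely
that $\bar x$ and $\bar x'$ go to $h(\bar q_j)$ and $h(\bar q_j')$. Conversely, any $j$ and $h$
define a homomorphism in this way. Hence $\Gamma_{\T'}(A(C))$ is isomorphic to~$\Psi'(C)$.

As $P$ and $Q$ are connected, $\Gamma_{\T'}$ commutes with disjoint unions.
By~\eqref{eq:transfer}, we may take $\Lambda_2=\Lambda_{\iota\T}$ and $\Gamma_2=\Gamma_{\iota\T'}$.
\end{proof}

\paragraph{Connecting the input.}

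Now let $\iota$ be the encoding of digraphs, so that $p=1$ and $n=5$. It is the left Pultr functor
of a template whose first digraph is~$\vec P_0$. Let $\Gamma_0$ be the corresponding central functor.
The vertices of $\Gamma_0(X)$ are those of~$X$, and the homomorphisms $Q\to\Gamma_0(X)$ are the
restrictions of the homomorphisms $\iota(Q)\to X$. Thus $\Psi'=\Psi\circ\Gamma_0$ is a positive
construction: replace $Q$ by $\iota(Q)$ in each rule.

Let $D$ be the tree obtained from $Z_1$ and $Z_2$ by deleting their last vertices, identifying their
first vertices to a vertex~$v$, and adding a new vertex with an arc to~$v$. Its heights range from
$-1$ to~$4$. A homomorphism $Z_1\to D$ would lower heights by one, and so it would send the last four
arcs of $Z_1$ to a directed path starting at~$v$. There is no such path, so $Z_1\notto D$.

Let $\Lambda_1(G)$ be $\iota(G)$ together with a disjoint copy of $D$ for each vertex of~$G$. This is
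a left Pultr functor, and $\Lambda_1(G)\sim\iota(G)+D$. The construction $U\mapsto U\times\vec P_5$ is
also a left Pultr functor; let $\Gamma_1$ be the corresponding central functor. Put
$X=\Gamma_1(\Lambda_1(G))$. For every digraph~$U$,
\begin{equation}\label{eq:X}
U\to X\quad\Leftrightarrow\quad U\times\vec P_5\to\iota(G)+D .
\end{equation}

Let $G'=\Gamma_0(X)$. Then $\iota(G')\to X$ and $\iota(G')\to\vec P_5$, so \eqref{eq:X} gives
$\iota(G')\to\iota(G)+D$. Each component of $\iota(G')$ is a single vertex or contains~$Z_1$. Hence
$\iota(G')\to\iota(G)$, and $G'\to G$ by~\eqref{eq:iota}. Consequently $\Gamma_0(C)\to G$ for every
component $C$ of~$X$.

On the other hand, let $U$ be $\iota(G)$ with a new vertex of height $-1$ that has an arc to every
vertex of~$G$. The heights in $U$ take the values $-1,\dots,5$, and a component of
$U\times\vec P_5$ projects into at most six consecutive ones. So it maps either to~$\iota(G)$, or to
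$U$ without the vertices of height~$5$, which maps to~$D$. By~\eqref{eq:X}, $U\to X$. Since $U$ is
connected, $\iota(G)\to C$ for some component $C$ of~$X$, and then $G\to\Gamma_0(C)$.

We have shown that $\Psi'(C)\to\Psi(G)$ for every component $C$ of~$X$, and that
$\Psi(G)\to\Psi'(C)$ for one of them. Claim~\ref{cl:merge} now gives
$\Gamma_2(\Lambda_2(X))\sim\Psi(G)$.
\end{proof}

\section{First-order functors, dualities and reductions}\label{sec:red}

Foniok and Tardif~\cite[Theorem~2.5]{FT} proved that if a central Pultr functor has a right adjoint,
then the digraphs of its template are homomorphically equivalent to trees. There is a counterpart for
all first-order constructions. A structure is a \emph{forest} if its incidence multigraph, which joins
every edge to each of its entries, has no cycle. We need the sparse incomparability lemma, in the form
proved for structures in~\cite{FV98}: if $G\notto K$ and $g\ge1$, then there is $U$ such that
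$U\to G$, $U\notto K$, and any $g$ or fewer edges of $U$ form a forest.

For a positive construction~$\Psi$, define $\Psi^\circ$ by replacing each rule with all the rules
obtained from it by identifying some (possibly no) vertices of $Q$ so that the quotient is a forest.
Clearly $\Psi^\circ(G)\to\Psi(G)$.

\begin{lemma}\label{lem:forest}
Suppose that $\Psi(G)\to H$ implies $G\to K$, for all~$G$. Then $\Psi^\circ(G)\to H$ also implies
$G\to K$.
\end{lemma}

\begin{proof}
Let $g$ bound the numbers of edges of the structures in the rules. Suppose that $\Psi^\circ(G)\to H$
and $G\notto K$, and take $U$ as above. The image in $U$ of the structure of any rule is a forest.
Hence $\Psi(U)=\Psi^\circ(U)\to\Psi^\circ(G)\to H$, and so $U\to K$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:forest}
A first-order construction that has a right adjoint is equivalent to a positive construction in which
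the structure of every rule is a forest.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main} we may assume that it is a positive construction~$\Psi$. Let $\Omega$ be its
right adjoint. Given~$G$, apply Lemma~\ref{lem:forest} with $H=\Psi^\circ(G)$ and $K=\Omega(H)$. We get
$G\to\Omega(H)$, that is, $\Psi(G)\to\Psi^\circ(G)$.
\end{proof}

For a functor with two values, this is the known description of first-order definable homomorphism
problems by finitely many acyclic obstructions~\cite{Ats,NT}. Our last theorem extends that description
from definitions to reductions.

\begin{defi}
A \emph{promise template} is a pair $(A,B)$ of structures with $A\to B$. A construction $\Phi$
\emph{reduces} $(A,B)$ to $(A',B')$ if, for all~$G$,
\[
G\to A\ \Rightarrow\ \Phi(G)\to A'\qquad\text{and}\qquad\Phi(G)\to B'\ \Rightarrow\ G\to B .
\]
For $k\ge1$, let $\Pi_k$ be the following positive construction of dimension~$k$, which depends only on
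$A$ and~$A'$. Its tags are all the maps $c\colon V(A)^k\to V(A')$. Its rules are all
$(R;c_1,\dots,c_r;Q,\bar q_1,\dots,\bar q_r)$ with $V(Q)\subseteq\{1,\dots,k\}$ such that
$\bigl(c_1(h(\bar q_1)),\dots,c_r(h(\bar q_r))\bigr)$ is an $R$-edge of $A'$ for every homomorphism
$h\colon Q\to A$.
\end{defi}

Ordinary constraint satisfaction problems are the case $A=B$.

\begin{theorem}\label{thm:red}
For promise templates $(A,B)$ and $(A',B')$, the following are equivalent.
\begin{itemize}
\item[(1)] Some first-order construction reduces $(A,B)$ to $(A',B')$.
\item[(2)] Some positive construction whose rules use only forests reduces $(A,B)$ to $(A',B')$.
\item[(3)] For some~$k$, the construction $\Pi_k$ reduces $(A,B)$ to $(A',B')$.
\end{itemize}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). Let $\Phi$ be the reduction, and let $\Psi$ be given by Theorem~\ref{thm:main}. If
$G\to A$, then $\Phi(U)\to A'$ whenever $U\to G$, so $\Psi(G)\to A'$ by~(b). If $\Psi(G)\to B'$, then
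$\Phi(\tilde G)\to B'$ by~(a), so $G\to\tilde G\to B$. Thus $\Psi$ is a reduction, and by
Lemma~\ref{lem:forest} so is~$\Psi^\circ$.

(2)$\Rightarrow$(3). For any~$k$, a homomorphism $f\colon G\to A$ yields the homomorphism
$(c,\bar g)\mapsto c(f(\bar g))$ of $\Pi_k(G)$ to~$A'$. Let $\Psi$ be a positive reduction of
dimension~$m$, and fix $e\colon\Psi(A)\to A'$. Choose $k\ge m$ so that the structure of each rule has at
most $k$ vertices. For a tag $i$ of~$\Psi$, put $c_i(a_1,\dots,a_k)=e(i,(a_1,\dots,a_m))$. Pad $m$-tuples
to length $k$ by repeating the last entry. If we replace each tag $i$ by $c_i$ and pad the tuples, every
rule of $\Psi$ becomes a rule of~$\Pi_k$, up to renaming vertices. So the same replacement defines a
homomorphism $\Psi(G)\to\Pi_k(G)$. Therefore $\Pi_k(G)\to B'$ implies $G\to B$.

(3)$\Rightarrow$(1). Positive constructions are first-order.
\end{proof}

A positive construction is a Datalog$^\cup$ reduction without recursion, in the terminology of Dalmau
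and Opr\v{s}al~\cite{DO}. They show that Datalog$^\cup$ reductions and $k$-consistency reductions have the
same power. Hence every first-order reduction between promise templates can be replaced by a
$k$-consistency reduction, and any proof that no consistency reduction exists also excludes all
first-order reductions.

The absence of a built-in order matters here. With order and arithmetic, every problem in polynomial time
has a first-order reduction to Horn satisfiability~\cite{Imm}. This includes linear equations modulo~$2$,
for which a positive reduction would yield a Datalog program, contrary to~\cite{FV98}. So
Theorems~\ref{thm:main} and~\ref{thm:red} fail in that setting. We do not know whether they survive the
addition of counting quantifiers without an order. We also stress that the central factors in
Theorem~\ref{thm:four} are not claimed to have right adjoints, even when the composition has one.

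\end{document}
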